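\documentclass{llncs}

\usepackage{amsmath,amssymb}
\usepackage{times}
\usepackage[english]{babel}

\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}

\renewenvironment{proof}
{\noindent{\bf Proof:}}{\hspace*{\fill}$\Box$\par\vspace{2mm}}
\newenvironment{proofof}[1]
{\noindent{\bf Proof of #1:}}{\hspace*{\fill}$\Box$\par\vspace{2mm}}

\title{Every Two Planar 3-Trees Have a Geometric\\ Simultaneous Embedding with No Mapping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\pagestyle{plain}
\maketitle

\begin{abstract}
We prove that any two $n$-vertex planar graphs of treewidth at most $3$ have crossing-free straight-line drawings on a common set of $n$ points. This answers a 2007 question of Bra{\ss} {\em et al.} for planar $3$-trees and their subgraphs; for arbitrary planar graphs the question stays open. The proof rests on a theorem about drawing two ternary trees on one point set. The plane embeddings of both graphs can be prescribed, and we show that in this form the result does not extend to three graphs.
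\end{abstract}

\section{Introduction} \label{se:introduction}

A {\em geometric simultaneous embedding with no mapping} of a family of $n$-vertex planar graphs consists of a set of $n$ points and, for each graph of the family, a planar straight-line drawing whose vertices are these points. Each graph may assign its vertices to the points in its own way. The notion is due to Bra{\ss} {\em et al.}~\cite{brass}; see~\cite{survey} for its place among the other kinds of simultaneous embedding. Bra{\ss} {\em et al.} proved that such an embedding exists if all the graphs but one are outerplanar, and asked whether it exists for every pair of $n$-vertex planar graphs.

Positive results beyond the outerplanar case have mostly come from relaxing the problem. Angelini, Evans, Frati, and Gudmundsson~\cite{aefg} let the edges be curves, with common edges drawn alike. In that model they embedded any $n$-vertex planar graph together with any $(n/2)$-vertex planar graph, or with any $n$-vertex planar graph of treewidth at most $3$. For straight edges, Dujmovi\'c~\cite{dujmovic} embedded any $n$-vertex planar graph together with any planar graph on at most $\sqrt{n/2}$ vertices; see also~\cite{freesets}. If more than $n$ points may be used, universal point sets apply~\cite{bannister,fulek,gordon}.

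The work on the original question has pointed towards a negative answer. Call a family with no geometric simultaneous embedding a {\em conflict collection}. Cardinal, Hoffmann, and Kusters~\cite{chk} proved that there is none for $n\le 10$, while the $n$-vertex planar $3$-trees form one for every $n\geq 15$. Scheucher, Schrezenmaier, and Steiner~\cite{sss} found a conflict collection of $49$ graphs. After an exponential bound by Goenka, Semnani, and Yip~\cite{gsy}, Steiner~\cite{steiner} obtained one of $30$ graphs, and one of $(3+o(1))\log_2 n$ graphs for all large $n$. The collections of sizes $49$, $30$, and $(3+o(1))\log_2 n$ all consist of planar $3$-trees. We show that a conflict collection of size two cannot be found in this class.

\begin{theorem} \label{th:main}
Every two $n$-vertex planar graphs of treewidth at most $3$ have a geometric simultaneous embedding with no mapping. Moreover, the plane embedding of each graph, including its outer face, can be prescribed.
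\end{theorem}

The theorem covers planar $3$-trees (stacked triangulations), series-parallel graphs, and Halin graphs. We know of no earlier proof even for two series-parallel graphs. After a small perturbation the points are in general position, so they also support every $n$-vertex outerplanar graph~\cite{gmpp}.

We deduce Theorem~\ref{th:main} from a statement about trees. A {\em ternary tree} $H$ is a nonempty rooted tree in which each node $v$ has three numbered, possibly empty, subtrees $H_0(v)$, $H_1(v)$, and $H_2(v)$. Let
\[ e_0=(-1,-1),\qquad e_1=(1,0),\qquad e_2=(0,1). \]
For $\{i,j,k\}=\{0,1,2\}$, let $S_i=\{\alpha e_j+\beta e_k:\alpha,\beta>0\}$ be the open sector opposite to $e_i$. In coordinates,
\[ S_0=\{x>0,\ y>0\},\qquad S_1=\{x<0,\ x<y\},\qquad S_2=\{y<0,\ y<x\}. \]
A {\em tripod drawing} of $H$ is a map $p$ from its nodes to $\R^2$ such that
\[ p(u)\in p(v)+S_i \quad\text{for every node $v$, every $i$, and every $u\in H_i(v)$.} \]
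The three sectors are disjoint and avoid the origin, so a tripod drawing is injective.

\begin{theorem} \label{th:tripod}
Every two ternary trees with the same number of nodes have tripod drawings on the same point set.
\end{theorem}

To pass from tripod drawings to straight-line drawings we use barycentric coordinates with one direction for each outer vertex, as Schnyder did~\cite{schnyder}, and we stretch them exponentially, an idea found in~\cite{bmn,bannister}. The encoding of a plane $3$-tree by a ternary tree is standard; see, e.g.,~\cite{fulek,nmr}.

\medskip
\begin{proofof}{Theorem~\ref{th:main}}
The case $n\leq 3$ is trivial. A {\em plane $3$-tree} is obtained from a triangle by repeatedly inserting a vertex in an internal face and joining it to the three vertices of that face. Kratochv\'il and Vaner~\cite{kv} proved that every planar drawing of a graph of treewidth at most $3$ with at least three vertices can be extended to a plane $3$-tree by adding edges only. So we may assume that both graphs are plane $3$-trees.

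Let $G$ be one of them, with outer vertices $c_0,c_1,c_2$ in clockwise order. Its internal vertices form a ternary tree $H$. The root $v$ is the vertex inserted first, and $H_i(v)$ is defined recursively from the triangle obtained by replacing the $i$-th corner with $v$. Thus an internal vertex $u$ is inserted in a triangle $(w_0,w_1,w_2)$ in which each $w_i$ is either $c_i$ or an ancestor of $u$ with $u\in H_i(w_i)$.

Take tripod drawings of the two trees on a common point set, as given by Theorem~\ref{th:tripod}. For a point $q=(x,y)$ put $h(q)=(0,x,y)$, so that $q=\sum_i h_i(q)e_i$. For $t>1$ let
\[ f_t(q)=\frac{(1,t^x,t^y)}{1+t^x+t^y}. \]
We draw $G$ in the plane of $\R^3$ in which the coordinates sum to $1$. We place $c_i$ at the $i$-th unit vector and each internal vertex $u$ at $f_t(p(u))$. The point set is the same for both graphs.

Fix $u$ and its triangle $(w_0,w_1,w_2)$. If $w_i\ne c_i$, then $p(u)-p(w_i)\in S_i$. Since $e_0+e_1+e_2=0$, this says that the $i$-th coordinate of $h(p(w_i))-h(p(u))$ is strictly larger than the other two. Apply the linear map of $\R^3$ that divides the $j$-th coordinate by $t^{h_j(p(u))}$, for $j=0,1,2$. Up to positive factors, it sends the position of $u$ to $(1,1,1)$, and the position of $w_i$ to a vector that tends to the $i$-th unit vector as $t\to\infty$. Hence, for large $t$, the positions of $w_0,w_1,w_2$ are linearly independent and the position of $u$ is a positive combination of them. That is, $u$ lies in the interior of the triangle $(w_0,w_1,w_2)$.

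Choose one $t$ that works for all the internal vertices of both graphs. Following the order of insertion, we see that both drawings are planar. Seen from the side on which $c_0,c_1,c_2$ appear clockwise, they have the prescribed embeddings.
\end{proofof}

With prescribed outer faces, the number of graphs in Theorem~\ref{th:main} is best possible.

\begin{theorem} \label{th:three}
There are three plane $3$-trees with $19$ vertices that have no geometric simultaneous embedding with no mapping in which each of them keeps its outer face.
\end{theorem}

\section{Proof of Theorem~\ref{th:tripod}} \label{se:tripod}

The plan is to split one tree into two parts and to send one part far away in a direction $e_d$. The other tree can follow this move by giving up a suitable set of nodes of the same size. However, these nodes stay tied to the nodes left behind, because the move does not change the coordinate transversal to $e_d$. We record such ties in a recursive structure, called a layered tree, and we prove by induction that any two layered trees of the same size can be drawn together. The induction closes because layers are allowed to use only the directions $e_1$ and $e_2$. When a move in direction $e_0$ is unavoidable, we resolve the resulting ties at once.

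We first define three linear orders on the nodes of a ternary tree. Each is given recursively by listing a node $v$ and its subtrees as follows:
\begin{align*}
\prec_0&:\quad H_0(v),\ v,\ H_2(v),\ H_1(v);\\
\prec_1&:\quad H_1(v),\ v,\ H_2(v),\ H_0(v);\\
\prec_2&:\quad H_2(v),\ v,\ H_1(v),\ H_0(v).
\end{align*}
A {\em final segment} of an ordered set is a possibly empty subset that contains, with each element, all the later ones. If we pass to a subtree, or delete some of the subtrees of the root, the orders of the resulting tree are the restrictions of the original ones. For $d\in\{1,2\}$ we write $\bar d=3-d$.

\begin{lemma} \label{le:slide}
Let $d\in\{1,2\}$ and $t\geq 0$. If a final segment of $\prec_d$ is translated by $te_d$, a tripod drawing remains a tripod drawing.
\end{lemma}

\begin{proof}
Let $u\in H_i(v)$. If only $u$ moves, then $v\prec_d u$, so $i\neq d$ and $e_d$ lies in the closure of $S_i$. If only $v$ moves, then $u\prec_d v$, so $i=d$ and $-e_d$ lies in the closure of $S_i$. In both cases $p(u)-p(v)$ stays in $S_i$.
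\end{proof}

We compare points coordinatewise, and we write $P\geq o$ if $q\geq o$ for all $q\in P$. For a point $o$ and $\lambda\geq 0$, define the cones
\begin{align*}
K_1(o,\lambda)&=o+\{(x,y): y\geq 0,\ x\geq y+\lambda\},\\
K_2(o,\lambda)&=o+\{(x,y): x\geq 0,\ y\geq x+\lambda\}.
\end{align*}
The following facts are immediate, for $d\in\{1,2\}$.
\begin{itemize}
\item[(K1)] We have $K_d(o,\lambda)\geq o$. If $o'\in K_d(o,\lambda)$, then $K_d(o',\mu)\subseteq K_d(o,\lambda)$ for all $\mu\ge 0$.
\item[(K2)] If $o\leq o'$, then for every $\lambda$ there is $\mu$ such that $K_d(o',\mu)\subseteq K_d(o,\lambda)$.
\item[(K3)] If $F$ is finite and $F\geq o$, then $F+te_d\subseteq K_d(o,\lambda)$ for all large $t$.
\item[(K4)] If $F$ is finite and $\lambda$ is large enough, then $F\subseteq q+S_d$ for every $q\in K_d(o,\lambda)$.
\end{itemize}

A {\em layered tree} $T$ is defined recursively. It consists of a ternary tree $H$, a partition of its nodes into possibly empty sets $V_0,V_1,\dots,V_k$ with $k\geq 0$, and, for each $1\leq i\leq k$, a {\em direction} $d_i\in\{1,2\}$ and a layered tree $N_i$. The nodes in $V_0$ are {\em visible}, and the {\em size} of $T$ is $|T|=|V_0|$. The sets $V_1,\dots,V_k$ are the {\em layers} of $T$, and $N_i$ is the {\em companion} of $V_i$. We require, for $1\leq i\leq k$, that
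\begin{itemize}
\item $V_i$ is a final segment of $V_0\cup\dots\cup V_i$ with respect to $\prec_{d_i}$, and
\item $|N_i|=|V_i|$.
\end{itemize}
A ternary tree is regarded as a layered tree with no layers.

We associate with $T$ a set $\D(T)$ of pairs $(P,o)$, where $P$ is a set of $|T|$ points and $P\geq o$. It is defined by the following {\em game of $T$}, assuming that the sets $\D(N_i)$ are already defined. We start by placing $V_0$ bijectively on $P$. Then $k$ rounds are played. In round $i$ an opponent names a number $\lambda_i\geq 0$. We reply with a pair
\[ (P_i,o_i)\in\D(N_i) \quad\text{such that}\quad P_i\cup\{o_i\}\subseteq K_{d_i}(o,\lambda_i), \]
and we place $V_i$ bijectively on $P_i$. We win if the final placement is a tripod drawing of $H$. The pair $(P,o)$ belongs to $\D(T)$ if we have a winning strategy, the initial placement being part of the strategy.

We use three properties of this definition without further mention. First, $\D(T)$ is invariant under translations. Second, by (K1), every node is placed at a point $q\geq o$. Third, by (K2), if $(P,o')\in\D(T)$ and $o\leq o'$, then a winning strategy for $(P,o')$ yields one for $(P,o)$: we answer $\lambda_i$ as we would have answered a sufficiently larger number.

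If the remaining layers all have the same direction, we can settle their shapes in advance.

\begin{lemma} \label{le:freeze}
Suppose that $m\geq 0$ rounds of the game of $T$ have been played according to a winning strategy, and that $d_{m+1}=\dots=d_k=d$. Then there is a tripod drawing $p$ of $H$ that extends the current placement, and a winning way to finish the game in which every node $u$ ends at $p(u)+te_d$ for some $t\geq 0$ depending on $u$.
\end{lemma}

\begin{proof}
Simulate the remaining rounds with $\lambda_{m+1}=\dots=\lambda_k=0$. This gives replies $(P_i,o_i)$ and a tripod drawing $p$. In the actual round $i$, give the simulated reply translated by $t_ie_d$, where $0\leq t_{m+1}\leq\dots\leq t_k$ and $t_i$ is so large that the reply is legal, by (K3). For $i>m$, the set $V_i\cup\dots\cup V_k$ is a final segment of $\prec_d$. Hence the outcome is a tripod drawing, by repeated use of Lemma~\ref{le:slide}.
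\end{proof}

Let $N$ and $Q$ be layered trees with $|Q|\leq|N|$, and let $d\in\{1,2\}$. The {\em quotient} $N/_d\,Q$ is obtained from $N$ by turning the last $|Q|$ visible nodes in the order $\prec_d$ into a new first layer, with direction $d$ and companion $Q$. Its size is $|N|-|Q|$.

\begin{lemma} \label{le:quotient}
Let $(P,o)\in\D(N/_d\,Q)$. For every $\lambda\geq 0$ there is $(U,o')\in\D(Q)$ such that $U\cup\{o'\}\subseteq K_d(o,\lambda)$ and $(P\cup U,o)\in\D(N)$.
\end{lemma}

\begin{proof}
Let $(U,o')$ be the winning reply to $\lambda$ in the first round of the game of $N/_d\,Q$. The remaining rounds are those of the game of $N$.
\end{proof}

We can now state the main lemma. Applied to two trees with no layers, it gives Theorem~\ref{th:tripod}.

\begin{lemma} \label{le:main}
If $T$ and $T'$ are layered trees with $|T|=|T'|$, then $\D(T)\cap\D(T')\neq\emptyset$.
\end{lemma}

\begin{proof}
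The {\em weight} of a layered tree is the pair consisting of its number of edges and its number of layers, both counted also in its companions, in their companions, and so on. We use induction on the sum of the weights of $T$ and $T'$, in lexicographic order. We begin with a consequence of the inductive hypothesis.
\begin{itemize}
\item[($*$)] If $Z$ has size $0$ and its weight is at most the sum of the weights of $T$ and $T'$, then $(\emptyset,o)\in\D(Z)$ for every $o$.
\end{itemize}
Indeed, $Z$ has at least one layer. Let $N$ be the companion of its first layer, and let $Z^+$ be obtained from $Z$ by making that layer visible and discarding $N$. Then $|Z^+|=|N|$, and together $Z^+$ and $N$ have the same edges as $Z$ and one layer less. By induction there is $(U,o')\in\D(Z^+)\cap\D(N)$. In the first round of the game of $Z$ we reply with a translate of $(U,o')$ that lies in the required cone, and then we follow the strategy for $Z^+$. This proves ($*$).

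By ($*$) we may assume that $|T|=|T'|\geq 1$. We use for $T$ the notation of the definition. Let $v$ be the root of $H$, write $H_i$ for $H_i(v)$, and let $m$ be the index with $v\in V_m$. If $H_0\neq\emptyset$, let $j$ be the least index such that $V_j$ meets $H_0$. Since $H_0$ is a final segment of both $\prec_1$ and $\prec_2$, every layer after $V_j$ is contained in $H_0$. In particular $j\geq m$.

In Cases 1--3 we split $H$ into two ternary trees $A$ and $Q$ by deleting an edge. Unless we say otherwise, a layer handed to $A$ or to $Q$ keeps its direction and its companion, and the layers keep their relative order. The final-segment conditions are inherited, because the orders of $A$ and $Q$ are restrictions of those of $H$.

\medskip\noindent
{\bf Case 1: $H_0\neq\emptyset$ and $j>m$.} Let $d=d_j$. Let $Q$ be the layered tree on $H_0$ with visible set $V_j\cap H_0$ and layers $V_{j+1},\dots,V_k$. Let $A$ be the layered tree on $H-H_0$ with visible set $V_0$ and layers $V_1,\dots,V_{j-1},V_j\setminus H_0$. Its last layer has direction $d$ and companion $N_j/_{\bar d}\,Q$. Then $|A|=|T|$, and $A$ has fewer edges than $T$, companions included. By induction it suffices to show that $\D(A)\subseteq\D(T)$. We give the argument for $d=1$; for $d=2$, exchange $x$ and $y$.

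Let $(P,o)\in\D(A)$. We start the game of $T$, and play its first $j-1$ rounds, by the strategy for $A$. At this point $v$ has been placed, because $m<j$. Let the opponent name $\lambda_j$. Simulate the last round of the game of $A$ with the number $0$. This gives $(P_j,o_j)\in\D(N_j/_2\,Q)$, with $o_j\geq o$, and a tripod drawing of $A$ in which $V_j\setminus H_0$ is placed on $P_j$. By Lemma~\ref{le:quotient} with a large $\lambda$, there is $(U,o')\in\D(Q)$ such that
\[ (P_j\cup U,o_j)\in\D(N_j),\qquad U\cup\{o'\}\geq o_j,\qquad y(o')>y(v). \]
Translate $P_j$, $U$, $o_j$, and $o'$ by $te_1$. By (K3), for large $t$ they lie in $K_1(o,\lambda_j)$, and also $x(o')>x(v)$. After this translation we reply with $(P_j\cup U,o_j)$. We place $V_j\setminus H_0$ on $P_j$ as in the simulation, and $V_j\cap H_0$ on $U$ as in the strategy for $Q$. We play the remaining rounds by that strategy, which is possible since $o'\geq o$.

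The drawing of $A$ is a tripod drawing by Lemma~\ref{le:slide}, and so is the drawing of $Q$. Every node of $Q$ lies at a point $q\geq o'$, hence in the sector $S_0$ at $v$. So we win.

\medskip\noindent
{\bf Case 2: $m\geq 1$, and either $H_0=\emptyset$ or $j=m$.} Let $d=d_m$, let $A=H_d$, and let $Q=H-H_d$. The set $V_m$ contains $v$, and no node of $Q$ precedes $v$ in $\prec_d$. Hence $V_0,\dots,V_{m-1}$ are contained in $A$; in particular $A$ is nonempty. Furthermore:
\begin{itemize}
\item[($\dagger$)] Every layer after $V_m$ either is contained in $Q$, or is contained in $A$ and has direction $\bar d$.
\end{itemize}
If $j=m$, then these layers are contained in $H_0\subseteq Q$. If $H_0=\emptyset$, observe that such a layer does not contain $v$, so all its nodes come after $v$ in the order given by its direction. Thus it is contained in $H_{\bar d}\subseteq Q$ if its direction is $d$, and in $H_d=A$ if its direction is $\bar d$. This proves ($\dagger$).

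Make $Q$ a layered tree with visible set $V_m\cap Q$ and with the layers after $V_m$ that it contains, including the empty ones. Make $A$ a layered tree with visible set $V_0$, with layers $V_1,\dots,V_{m-1},V_m\cap A$, and with the remaining layers after $V_m$. The layer $V_m\cap A$ has direction $d$ and companion $N_m/_d\,Q$. As in Case 1, it suffices to show that $\D(A)\subseteq\D(T)$.

Let $(P,o)\in\D(A)$. We follow the strategy for $A$ until it has produced its reply $(P_m,o_m)\in\D(N_m/_d\,Q)$ to $\lambda_m$. By ($\dagger$), Lemma~\ref{le:freeze} applies to the rest of the game of $A$, with direction $\bar d$. Let $F$ be the point set of the drawing that it provides. By Lemma~\ref{le:quotient} and (K4), there is $(U,o')\in\D(Q)$ such that $(P_m\cup U,o_m)\in\D(N_m)$, the set $U\cup\{o'\}$ lies in $K_d(o_m,0)$, and
\begin{equation} \label{eq:sees}
F\subseteq q+S_d\quad\text{for every } q\in U.
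\end{equation}
By (K1), the pair $(P_m\cup U,o_m)$ is a legal reply in round $m$ of the game of $T$. We give this reply, placing $V_m\cap A$ on $P_m$ and $V_m\cap Q$ on $U$ according to the two strategies. In each later round we use the strategy for $Q$ if the layer belongs to $Q$, and Lemma~\ref{le:freeze} if it belongs to $A$.

Both $A$ and $Q$ receive tripod drawings. The root $v$ is placed in $U$. Every node of $A$ ends at a point of $F$ plus a nonnegative multiple of $e_{\bar d}$, and $e_{\bar d}$ lies in the closure of $S_d$. By~\eqref{eq:sees}, all of $A=H_d$ lies in the sector $S_d$ at $v$. So we win.

\medskip\noindent
{\bf Case 3: $m=0$, $H_0=\emptyset$, and $H$ has more than one node.} Choose $d\in\{1,2\}$ with $H_d\neq\emptyset$, and let $A=H_d$ and $Q=H-H_d$. Property ($\dagger$) holds by the same argument. Make $A$ and $Q$ layered trees, with visible sets $V_0\cap A$ and $V_0\cap Q$, by distributing the layers as in Case 2. The layered trees $A$ and $T'/_d\,Q$ have the same size, and together they have fewer edges than $T$ and $T'$. By induction there is $(P,o)\in\D(A)\cap\D(T'/_d\,Q)$.

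Let $F$ be the point set of the drawing of $A$ that Lemma~\ref{le:freeze} provides before the first round. By Lemma~\ref{le:quotient} and (K4), there is $(U,o')\in\D(Q)$ such that $o'\geq o$, $(P\cup U,o)\in\D(T')$, and~\eqref{eq:sees} holds. Playing for $A$ and for $Q$ as at the end of Case 2 shows that also $(P\cup U,o)\in\D(T)$.

\medskip
We may now assume that none of Cases 1--3 applies to $T$ and, by symmetry, that none applies to $T'$. Let $H'$ be the ternary tree of $T'$, let $v'$ be its root, and write $H'_0$ for $H'_0(v')$. Both roots are visible. Each tree either is a single node or has a visible node in the subtree $0$ of its root. The size is $1$ in the former situation and at least $2$ in the latter, so two cases remain.

\medskip\noindent
{\bf Case 4: $H$ and $H'$ are single nodes.} All the layers are empty, so all the companions have size $0$. By ($*$) we have a legal reply in every round of both games. Hence $(\{o\},o)\in\D(T)\cap\D(T')$ for every point $o$.

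\medskip\noindent
{\bf Case 5: both $H_0$ and $H'_0$ contain a visible node.} All the layers of $T$ lie in $H_0$, and all those of $T'$ lie in $H'_0$. Let $B=H-H_0$, and let $s$ be its number of nodes. Exchanging $T$ and $T'$ if necessary, assume that $H'-H'_0$ has at least $s$ nodes. Let $Q$ be the layered tree on $H_0$ with all the layers of $T$; its size is $|T|-s$.

Let $W$ consist of the last $s$ nodes of $H'$ in the order $\prec_0$, and let $E$ consist of the other nodes. Then $H'_0\subseteq E$, and all the nodes of $W$ are visible. We will draw $W$ together with $B$, draw the visible nodes of $E$ together with those of $Q$, and move the first drawing far away in direction $e_0$.

\smallskip
{\em Cutting $H'$ into pieces.} We build a list of ternary trees, called {\em pieces}, that partition the nodes of $H'$. Each piece lies in $E$ or in $W$ and is given a direction. Start with $F_1=H'$. As long as $F_i$ meets both $E$ and $W$, let $w_i$ be its root and apply one of the following rules.
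\begin{itemize}
\item[(a)] Suppose that $w_i\in W$. Then $H'_1(w_i)$ and $H'_2(w_i)$ lie in $W$. Put $\delta_i=0$ and $F_{i+1}=H'_0(w_i)$. Append the piece $F_i-F_{i+1}\subseteq W$, with direction $0$.
\item[(b)] Suppose that $w_i\in E$ and $H'_2(w_i)\subseteq E$. Note that also $H'_0(w_i)\subseteq E$. Put $\delta_i=1$ and $F_{i+1}=H'_1(w_i)$. Append the piece $F_i-F_{i+1}\subseteq E$, with direction $1$.
\item[(c)] Suppose that $w_i\in E$ and $H'_2(w_i)$ meets $W$. Then $H'_0(w_i)\subseteq E$ and $H'_1(w_i)\subseteq W$. Put $\delta_i=2$ and $F_{i+1}=H'_2(w_i)$. Append first the piece $H'_1(w_i)$, if it is nonempty, and then the piece formed by $w_i$ and $H'_0(w_i)$, both with direction $2$.
\end{itemize}
In each case $F_{i+1}$ is nonempty. When $F_i$ lies in $E$ or in $W$, append it as the last piece, with direction $2$, and stop.

The pieces in $E$ have directions $1$ and $2$, and those in $W$ have directions $0$ and $2$. The subtree $H'_0$ lies in a single piece. This piece contains $v'$ if $v'\in E$, and it is $F_2=H'_0$ if $v'\in W$. We make it a layered tree by giving it all the layers of $T'$. The other pieces have no layers. All the nodes $w_i$ are visible.

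\smallskip
{\em Two layered trees of size $0$.} Starting from $Q$, take the quotient by each piece in $E$, in the order of the list and in the direction of the piece. The sizes of these pieces add up to $|T'|-s=|Q|$, so the result $Z_E$ has size $0$.

For $W$ we use a symmetry. Let $\sigma$ be the linear involution of $\R^2$ that exchanges $e_0$ and $e_1$. It fixes $e_2$, exchanges $S_0$ and $S_1$, and preserves $S_2$. The {\em mirror} of a ternary tree is obtained by exchanging the subtrees $0$ and $1$ of every node. The map $\sigma$ turns tripod drawings of the mirror into tripod drawings of the tree. Starting from the mirror of $B$, take the quotient by the mirror of each piece in $W$, in the order of the list. Use direction $1$ for the pieces of direction $0$, and direction $2$ for the others. The result $Z_W$ has size $0$.

Each of $Z_E$ and $Z_W$ has fewer edges than $T$ and $T'$ together. Fix a point $o$. By ($*$), the pair $(\emptyset,o)$ belongs to both $\D(Z_E)$ and $\D(Z_W)$.

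\smallskip
{\em Placing the pieces.} Go through the whole list backwards. For each piece, undo the corresponding quotient, in $Z_E$ or in $Z_W$, by Lemma~\ref{le:quotient}. For a piece $X$ in $E$, this gives a pair $(U,o')\in\D(X)$ with $o'\geq o$, and we place the visible nodes of $X$ on $U$ as a winning strategy does. For a piece in $W$, it gives a tripod drawing of the mirror, to which we apply $\sigma$. At each step we are free to choose $\lambda$. By (K4) and its image under $\sigma$, we can therefore ensure the following.
\begin{itemize}
\item[($\ddagger$)] If $q$ is the position of a visible node of a piece with direction $\delta$, then all the nodes placed before that piece, both in $E$ and in $W$, lie in $q+S_\delta$.
\end{itemize}
Let $P_E$ and $P_W$ be the sets of points used for $E$ and for $W$. Once all the quotients are undone, Lemma~\ref{le:quotient} also tells us that $(P_E,o)\in\D(Q)$ and that $B$ has a tripod drawing on $P_W$.

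Translate $P_W$, with the nodes placed on it, by $te_0$. Take $t$ so large that both coordinates of every translated point are smaller than those of $o$. Let $P=P_E\cup(P_W+te_0)$, and choose $o^*$ with $o^*\leq o$ and $P\geq o^*$. We show that $(P,o^*)\in\D(T)\cap\D(T')$.

\smallskip
{\em The game of $T$.} Place $B$ by its translated tripod drawing, and follow the strategy for $Q$. Every node of $Q$ lies at a point $q\geq o$, hence in the sector $S_0$ at $v$. So we win.

\smallskip
{\em The game of $T'$.} Start from the placement just constructed, and follow the strategy of the piece that contains $H'_0$. Every piece receives a tripod drawing, and every node of $E$ lies at a point $q\geq o$. It remains to check the pairs formed by a node $w_i$ and a descendant $u$ of $w_i$ in another piece.

Suppose first that $u\in F_{i+1}$. We need $u$ to lie in the sector $S_{\delta_i}$ at $w_i$. If $w_i\in W$ and $u\in E$, then $\delta_i=0$ and this follows from the choice of $t$. Otherwise $u$ is visible, since $F_{i+1}$ meets $H'_0$ only when $w_i=v'\in W$. Thus $u$ was placed before $w_i$, and by ($\ddagger$) the condition held before the translation. If $u$ and $w_i$ are both in $E$ or both in $W$, the translation does not affect it. If $w_i\in E$ and $u\in W$, then $\delta_i\in\{1,2\}$, so $e_0$ lies in the closure of $S_{\delta_i}$ and the condition is preserved.

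The only other possibility is that rule (c) was applied to $w_i$ and $u\in H'_1(w_i)\subseteq W$. Then $w_i$ was placed before $u$. By ($\ddagger$), before the translation $w_i$ was in the sector $S_2$ at $u$, which gives
\[ x(u)-y(u)<x(w_i)-y(w_i). \]
The translation preserves $x-y$, and after it we have $x(u)<x(o)\leq x(w_i)$. These two inequalities say that $u$ lies in the sector $S_1$ at $w_i$. So we win this game too, and the induction is complete.
\end{proof}

\section{Proof of Theorem~\ref{th:three}} \label{se:three}

We use the known fact that a straight-line drawing of a plane $3$-tree is controlled by point counts~\cite{nmr}, and we include its short proof. Let $abc$ be a triangle and let $P$ be a finite set of points in its interior. Call $p\in P$ a {\em center} if no other point of $P$ lies on the segments $pa$, $pb$, $pc$. Its {\em type} is the triple of the numbers of points of $P$ in the interiors of $pbc$, $apc$, and $abp$.

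\begin{lemma} \label{le:types}
Distinct centers have distinct types.
\end{lemma}

\begin{proof}
Let $p$ and $q$ be distinct centers. Up to renaming the corners, $q$ lies in the interior of $pbc$. The interior of $qbc$ is contained in that of $pbc$ and does not contain $q$, so it contains fewer points of $P$.
\end{proof}

Start from a triangle $c_0c_1c_2$ and insert a vertex $v$ in it. For $\{i,j,k\}=\{0,1,2\}$, insert a vertex $w_i$ in the face $vc_jc_k$. This creates six faces of the form $vw_ic_k$, with $k\neq i$. In each of these six faces insert a vertex, and then insert a second vertex in one of the three new faces. In $G_1$ the second vertex is not adjacent to $v$, in $G_2$ it is not adjacent to $w_i$, and in $G_3$ it is not adjacent to $c_k$. Each of the three plane $3$-trees has $3+1+3+12=19$ vertices.

Suppose that $G_1$, $G_2$, and $G_3$ are drawn on the same $19$ points, each with outer face $c_0c_1c_2$. The outer triangle is the convex hull in all three drawings. The construction is invariant under permutations of $c_0,c_1,c_2$, so we may assume that each $c_i$ is at the same point in all of them.

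In every drawing $v$ is a center of type $(5,5,5)$. By Lemma~\ref{le:types}, it is at the same point in all the drawings. Similarly, $w_i$ is a center of type $(0,2,2)$ in the triangle $vc_jc_k$, so its position is common to the three drawings as well. Hence the triangle $vw_0c_1$ is the same in all of them, and it contains exactly two points in its interior. The three drawings require centers of the three types $(1,0,0)$, $(0,1,0)$, and $(0,0,1)$ in this triangle. Two points have at most two types, and this contradiction proves Theorem~\ref{th:three}.

\section{Conclusions} \label{se:conclusions}

We have shown that two planar graphs of treewidth at most $3$ with the same number of vertices can always be drawn with straight edges on a common point set of that size. Thus the smallest conflict collection of planar $3$-trees has at least $3$ members, and at most $30$ by~\cite{steiner}. With prescribed outer faces, the minimum is exactly $3$. Is it also $3$ when the outer faces are free?

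We have not settled the question of Bra{\ss} {\em et al.} for arbitrary planar graphs. By Theorem~\ref{th:main}, a counterexample must include a graph of treewidth at least $4$. Our induction uses the ternary structure of both graphs, since they take turns in being split, and it does not apply when only one of them is a $3$-tree. That case, which is the straight-line counterpart of the result on $3$-trees in~\cite{aefg}, is a natural next step.

Finally, the map $f_t$ spreads the coordinates exponentially. Can the common point set of two planar $3$-trees always be chosen in a grid of polynomial size?

\end{document}
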